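\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\title{Finite expansions with negative cubic Pisot bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle
\begin{abstract}
The cubic Pisot units with the negative finiteness property were determined by Kr\v{c}m\'arikov\'a, Steiner and V\'avra. We extend their classification to all cubic Pisot numbers $\beta$ of norm at most $5\beta/6$, and to two further ranges with no restriction on the norm. The constant $5/6$ is optimal for our criterion. We also prove that no finite system of polynomial inequalities in the coefficients characterizes the property for all cubic Pisot numbers, or for all quartic Pisot units.
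\end{abstract}

\section{Introduction}
Ito and Sadahiro~\cite{IS} defined expansions in a negative base $-\beta<-1$ by iterating the map
\[
T_{-\beta}(x)=-\beta x-\big\lfloor-\beta x+\tfrac{\beta}{\beta+1}\big\rfloor\qquad\text{on }\big[\tfrac{-\beta}{\beta+1},\tfrac1{\beta+1}\big).
\]
A real number is first divided by a power of $-\beta$ to bring it inside this interval, and its expansion is finite if the orbit then reaches~$0$. The number $\beta$ has \emph{Property}~($-$F) if this happens for all elements of $\Z[\beta^{-1}]$. Only Pisot numbers can have this property~\cite{DH}, and the quadratic case was settled in~\cite{MPV}.

In degree three, Kr\v{c}m\'arikov\'a, Steiner and V\'avra \cite[Theorem~2]{KSV} proved that a Pisot \emph{unit} with minimal polynomial $x^3-ax^2+bx-c$ has Property~($-$F) exactly when $c=1$, $-1\le b<a$ and $|a|+|b|\ge2$. This is the counterpart of Akiyama's theorem~\cite{Aki} for positive bases. For non-units they gave sufficient conditions, such as $a=c=-b$, or $b,c\ge0$ and $a\ge b+c+2$. We know of no later classification. Our first result admits arbitrary norm~$c$.

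\begin{theorem}\label{t:main}
Let $\beta$ be a cubic Pisot number with minimal polynomial $x^3-ax^2+bx-c$. If $\beta$ has Property ($-$F), then
\begin{enumerate}
\item[\rm(i)] $1\le c<\beta^2/(\beta+1)$ and $b\ge-c$,
\item[\rm(ii)] neither $a-2c<b\le-c/2$ nor $a+c/2\le b<2c$ holds,
\item[\rm(iii)] $(a,b)\ne(c+3,2c)$ or $c\le9$.
\end{enumerate}
Conversely, these conditions imply Property ($-$F) whenever
\begin{equation}\label{e:range}
c\le\tfrac56\beta\qquad\text{or}\qquad b\le-c/2\qquad\text{or}\qquad b\ge a+c/2.
\end{equation}
The converse becomes false if $5/6$ is replaced by any larger constant.
\end{theorem}

Condition (i) implies $c<5\beta/6$ when $c\le4$, so the classification is complete for these norms. For any other fixed norm, it leaves out only finitely many~$\beta$. As $a\to\infty$, the points $(c/a,b/a)$ of the cubic Pisot numbers of trace $a$ equidistribute in the triangle
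\[
\Delta=\{(s,t):\ s<1,\ |t|<1+s\}
\]
of area~$4$. The part missed by \eqref{e:range} has area $23/72$. Thus Theorem~\ref{t:main} decides a proportion $265/288>92\%$ of the cubic Pisot numbers, whereas the units have density zero.

One would like a criterion of the same kind for all cubic Pisot numbers. Our second result says that there is none. Call a property \emph{semialgebraic} on a set of Pisot numbers of fixed degree if, on that set, it is equivalent to a finite Boolean combination of real polynomial inequalities in the coefficients of the minimal polynomial. Note that $c<\beta$ always holds.

\begin{theorem}\label{t:semi}
Let $0<\lambda\le1$. Property ($-$F) is semialgebraic on the cubic Pisot numbers with $c\le\lambda\beta$ if and only if $\lambda<1$. It is not semialgebraic on the quartic Pisot units.
\end{theorem}

As in~\cite{KSV}, we use the shift radix systems of~\cite{SRS1} in the shifted form of Surer~\cite{Sur}. For unshifted systems, the set $\mathcal D_2^0$ of planar parameters with the finiteness property was described up to first coordinate $5/6$ by Akiyama, Brunotte, Peth\H{o} and Thuswaldner~\cite{SRS2}. Larger regions were treated by computer in~\cite{Sur07,Wei}. The cycles behind (ii) are familiar from that theory. Its finiteness results do not carry over, since the shift creates new cycles, such as those behind~(iii). Our proofs need no computer.

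We do not classify the numbers outside~\eqref{e:range}. By Lemma~\ref{l:transfer}, doing so would determine $\mathcal D_2^0$ up to a null set. Sections~\ref{s:obs} and~\ref{s:fin} contain the two implications of Theorem~\ref{t:main}. The optimality of $5/6$ and Theorem~\ref{t:semi} are proved in Section~\ref{s:semi}.

\section{Shift radix systems}
Let $\beta$ be as in Theorem~\ref{t:main}, and put
\[
s=c/\beta,\quad t=a-\beta,\quad \eps=1/(\beta+1),\quad \delta=1-s,\quad \kappa=1+s-t.
\]
Then $x^3+ax^2+bx+c=(x+\beta)(x^2+tx+s)$ and $(s,t)\in\Delta$. Comparing coefficients gives
\begin{equation}\label{e:id}
\begin{gathered}
a-c=\beta\delta+t,\qquad (\beta-1)\kappa=a+c-b-1,\\
(\beta-1)\delta=a-c-2+\kappa,\qquad(\beta-1)(t-1)=b-a+\delta.
\end{gathered}
\end{equation}
An \emph{orbit} is an integer sequence with $z_{n+1}=\lceil-sz_{n-1}-tz_n-\eps\rceil$, that is,
\begin{equation}\label{e:orbit}
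-\eps<u_n\le1-\eps,\qquad\text{where } u_n=sz_{n-1}+tz_n+z_{n+1}.
\end{equation}
A \emph{cycle} is a nonzero periodic orbit indexed by~$\Z$. It cannot contain two consecutive zeros. The following is \cite[Propositions 5 and~6]{KSV} after the substitution $z\mapsto-z$; the second part goes back to \cite{Bru,Sur}.

\begin{proposition}\label{p:srs}
Property ($-$F) holds if and only if all orbits end in zeros, or equivalently if there is no cycle. Let $V\subset\Z^2$ contain $\pm(1,0)$ and $\pm(0,1)$, and be stable under both maps $(p,q)\mapsto(q,\lfloor-sp-tq\rfloor)$ and $(p,q)\mapsto(q,\lceil-sp-tq\rceil)$. If there is a cycle, then there is one with all pairs $(z_{n-1},z_n)$ in~$V$.
\end{proposition}

The \emph{digits} of a sequence are the integers
\[
d_n=cz_{n-1}+bz_n+az_{n+1}+z_{n+2}=\beta u_n+u_{n+1}.
\]
The digits of an orbit lie in $[0,\beta]$. Conversely, a nonzero periodic integer sequence with digits in $[0,\beta-1)$ is a cycle, because $u_n=\sum_{k\ge0}(-1)^kd_{n+k}\beta^{-k-1}$. For integers $p,q,r$, multiplication by $\beta$ shows that
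\begin{equation}\label{e:tr}
sp+tq+r>-\eps\iff cp+bq+ar\ge\lfloor sq+tr+\eps\rfloor.
\end{equation}

The next bound holds for arbitrary real parameters.

\begin{lemma}\label{l:bound}
Let $0<s<1$, $t^2\le4s$, $0\le\eps\le1$ and $\rho=\sqrt s$. Every cycle satisfies
\[
2|z_n|\le H(s,t)+\frac1{1+s+t},\qquad H(s,t)=\frac1{1-\rho}\sqrt{\frac{1+\rho}{(1+\rho)^2-t^2/\rho}}.
\]
If $s\le5/6$, then $|z_n|\le4$ for $-\min(s,\frac12)\le t\le s$, and $|z_n|\le6$ for $1\le t\le\min(2s,\frac{103}{72})$.
\end{lemma}

\begin{proof}
Let $\sum h_kx^k=1/(1+tx+sx^2)$. Then $z_{n+1}=\sum h_ku_{n-k}$ with $|u_n-\frac12+\eps|\le\frac12$, so it suffices to show $\sum|h_k|\le H$. This follows from the Cauchy--Schwarz inequality $(\sum|h_k|)^2\le\sum\rho^k\sum h_k^2\rho^{-k}$. Indeed, summing geometric series gives
\[
\sum h_k^2\rho^{-k}=\frac{1+\rho}{(1-\rho)((1+\rho)^2-t^2/\rho)}.
\]
For $|t|\le s\le\frac12$, we have $H\le1/(1-\rho)<4$. In general $H$ increases with $|t|$, and $H^{-2}=(1-\rho)^2\big(1+\rho-t^2/(\rho+\rho^2)\big)$ is log-concave in~$\rho$. On a rectangle, $H$ is therefore maximal at a corner. The remaining claims follow from
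\begin{gather*}
H(\tfrac12,\tfrac56)<4,\qquad H(\tfrac56,\tfrac12)<8.7,\qquad H(\tfrac56,\tfrac56)<9.33,\\
H(\tfrac12,\tfrac43)<8,\qquad H(\tfrac23,\tfrac{103}{72})<9,\qquad H(\tfrac56,\tfrac{103}{72})<13.4.\qedhere
\end{gather*}
\end{proof}

\section{Obstructions}\label{s:obs}
We first show that (i) is necessary. If $c<0$, then $\beta$ has a negative conjugate, which excludes Property~($-$F) by~\cite{MPV}. Let $c\ge1$, so that $s>\eps$. If $c>\beta^2/(\beta+1)$, that is, $s>1-\eps$, then no nonzero pair is mapped to $(0,0)$. Equality is impossible because $\beta$ is cubic. If $s<1-\eps$, then \eqref{e:tr} shows that $b\ge-c$ is equivalent to $s+t>-\eps$. When this fails, the constant sequence $1$ is a cycle.

Until the end of Section~\ref{s:fin} we assume~(i). With \eqref{e:id}, this gives
\begin{equation}\label{e:basic}
\eps<s,\qquad\eps<\delta,\qquad\eps<\kappa,\qquad s+t>-\eps,\qquad a-c>1-\eps+t.
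\end{equation}
The norm of $\beta+1$ is $(\beta+1)(1+s+t)>\beta$. Hence $\eps\notin\Z[\beta]$, while $s,t\in\Z[\beta]$. In particular, both inequalities in \eqref{e:orbit} are strict.

\begin{lemma}\label{l:o1}
We have $a-2c<b\le-c/2$ if and only if $s+2t<-\eps<2s+t-1$.
\end{lemma}

\begin{proof}
By \eqref{e:tr}, the second condition means $c+2b<\lfloor2s+\eps\rfloor$ and $2c+b-a\ge\lfloor s-t+\eps\rfloor$. Both floors are at most~$1$. The second condition implies $s-t>1$, and hence the first. The first condition gives $2s+t-1>-\eps$ and $t<0$. Thus $2s+\eps>1$, and the second condition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, necessity of (ii) and (iii)]
Suppose that $a-2c<b\le-c/2$. For the period $(2,1,-1,-1,1)$, the values $u_n$ are
\[
2s+t-1,\qquad s-t-1,\qquad 1+s+2t,\qquad 1-s-t,\qquad 2-s+t.
\]
The first three satisfy \eqref{e:orbit} by Lemma~\ref{l:o1} and $s+\eps<1$, and the last two are positive. By \eqref{e:basic}, $a-c>2-2s-2\eps>0$, so $b+c\ge2$. Also $a+b-c<2b+c\le0$. Now \eqref{e:tr} shows that the last two values are at most $1-\eps$, and we have a cycle.

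Suppose that $a+c/2\le b<2c$. Then $t-2s<-\eps$ by \eqref{e:tr}, and $t>1$ by \eqref{e:id}. We have $\beta(s-2t+2)\le2s-2t<0$. This gives first $2t-2s>2-s>1$, and then $s-2t+2<-\eps$. In other words,
\[
\kappa>\delta+\eps,\qquad\delta+2\kappa<1-\eps.
\]
The term following $p,q$ in an orbit is $\lceil\delta(p+q)+\kappa q-\eps\rceil-p-2q$. Hence there is an orbit beginning with $3,-2,1,1,-2,3$, and it continues with one of
\[
-2;\qquad -3,3,-2;\qquad -3,2,0.
\]
The first two possibilities give cycles. In the third, the digits of $(-2,3,-3,2)$ and $(3,-3,2,0)$ have sum $c-a+2$. This is negative by \eqref{e:basic}, since $t>1+(s+\eps)/2>1+\eps$. So the third possibility does not occur.

Finally, let $(a,b)=(c+3,2c)$, so that $\beta>c+1$. The period $(3,-1,-1,3,-4,5,-5,5,-4)$ has digits
\[
0,\ 5,\ c-7,\ 10,\ c-10,\ 11,\ c-9,\ 8,\ c-4,
\]
and thus gives a cycle for $c\ge11$. For $c=10$ we have $(s,t,\eps)\approx(0.8842,1.6902,0.0812)$, and the period $(3,-1,-1,3,-4,5,-4)$ satisfies~\eqref{e:orbit}.
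\end{proof}

\section{Finiteness}\label{s:fin}
We exclude cycles in seven ranges of parameters.

\begin{lemma}\label{l:wit}
There is no cycle if $s\le|t|\le1$.
\end{lemma}

\begin{proof}
Proposition~\ref{p:srs} applies to $V=\{(0,0),\pm(1,0),\pm(0,1),\pm(1,-\operatorname{sgn}t)\}$. For $t<0$, every nonzero pair in the list
\[
(0,-1),\ (-1,-1),\ (-1,0),\ (0,1),\ (1,1),\ (1,0),\ (0,0)
\]
is mapped to a later one. For $t>0$, we have $(-1,1)\mapsto(1,0)\mapsto(0,0)$, which leaves only the period $(0,1,-1)$. It requires $t>1-\eps$, so $a-c>1$ by \eqref{e:basic}. But then its digits $b-a$ and $c-b+1$ have negative sum.
\end{proof}

In the next four lemmas we read a cycle backwards from a suitably chosen term~$y_0$. We write $y_j$ for the term $j$ places earlier, so that
\[
U_j:=y_j+ty_{j+1}+sy_{j+2}\in(-\eps,1-\eps).
\]
For $t<0$ we put $\tau=-t$.

\begin{lemma}\label{l:low}
There is no cycle if $0<\tau<s$, $s+\eps<2\tau$ and $2s-\tau<1-\eps$.
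\end{lemma}

\begin{proof}
Let $m\ge0$ be minimal such that the cycle lies in $[-m,M]$, where $M=m+1$. We have
\begin{equation}\label{e:two}
U_j+U_{j+1}=y_j+(1-\tau)y_{j+1}+(s-\tau)y_{j+2}+sy_{j+3}.
\end{equation}
It follows that
\begin{equation}\label{e:imp}
y_j=-m<0\ \text{ and }\ y_{j+1}<0\quad\Longrightarrow\quad y_{j+3}=M,
\end{equation}
since otherwise \eqref{e:two} is at most $-(1-2s+\tau)m-\delta<-2\eps$. If $M$ did not occur, some $y_j$ would equal $-m<0$. Then $U_j>-\eps$ would give $y_{j+1}<0$, contrary to~\eqref{e:imp}.

So we may choose $y_0=M$, with $y_1$ minimal. Write $y_2=i-m$ with $i\ge0$. From $U_0<1-\eps$ we get $\tau y_1>\delta m+si+\eps$, hence $y_1\ge i+1$. If $m=0$, then all terms equal~$1$, contrary to $s+t>-\eps$. Thus $m\ge1$. Moreover $y_3=-m$, since otherwise \eqref{e:two} exceeds~$2$ for $j=0$. Now $U_1<1$ gives $y_1-1<(s-\tau)m+\tau i$, so
\[
(1-\tau)(y_1-1)<(s-\tau)m<(1-\tau)m/2.
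\]
Therefore $y_1\le M/2$ and $i<m$. Minimality has not been used yet, so the term before any occurrence of $M$ is at most $M/2$.

Suppose that $y_4\ge0$. Then $U_3>-\eps$ forces $y_5=M$ and $\delta M+\tau y_4<1+\eps$. As $2\delta+\tau>1+\eps$, we get $y_4=0$. But then $U_4\le(s/2-\tau)M<-\eps$.

Hence $y_4<0$, and $y_6=M$ by \eqref{e:imp}. From $U_2>-\eps$ we obtain $s(y_4+i)>\delta(m-i)-\eps>0$. From $U_3>-\eps$ we obtain $sy_5>s(m+y_4)$. Thus $y_5\ge M+1-i$. Finally, $U_5<1$ gives $sy_7<s(M-y_5+1)$. So $y_7\le i-1<y_1$, contrary to the choice of~$y_0$.
\end{proof}

In Lemmas~\ref{l:A}--\ref{l:C}, the value $y_0$ is the last entry of the list
\begin{equation}\label{e:list}
0,\ 1,\ -1,\ 2,\ -2,\ 3,\ -3,\ \dots
\end{equation}
that occurs in the cycle. Put $N=|y_0|$ and $\sigma=\operatorname{sgn}y_0$. Let $(\chi,\omega)=(0,\eps)$ if $y_0<0$ and $(\chi,\omega)=(1,1-\eps)$ if $y_0>0$. With $N'=N-\chi$, we have
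\begin{equation}\label{e:ext}
-N'\le\sigma y_j\le N,\qquad\omega-1<\sigma U_j<\omega,\qquad sN'<N-\omega.
\end{equation}
These lemmas assume $s\le5/6$. We use freely that $\delta\ge1/6$ and that $sn+\eps<(5n+1)/6$ for $n\ge1$.

\begin{lemma}\label{l:A}
There is no cycle if $s\le5/6$ and $0<2\tau<s+\eps$.
\end{lemma}

\begin{proof}
We have $\tau<\min(s,\frac12)$, so $N\le4$ by Lemma~\ref{l:bound}. Put $x_j=-\sigma y_j$ for $j=2,3$ and $x_j=\sigma y_j$ for $j=1,4,5$. Then $x_2,x_3\le N'$ and $x_1,x_4,x_5\le N$, and
\begin{align*}
&\text{(A0)}\quad N<\omega+\tau x_1+sx_2,&&\text{(A1)}\quad x_1+\tau x_2<\omega+sx_3,\\
&\text{(A2)}\quad x_2<1-\omega+\tau x_3+sx_4,&&\text{(A3)}\quad x_3+\tau x_4<1-\omega+sx_5.
\end{align*}
By (A0), $x_1\ge1$. If $y_0=1$, then all terms equal $1$, which is impossible. In the other cases, (A0) also gives $x_2\ge1$. If $x_5=N$, then likewise $\sigma y_6\ge1$, so
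\[
\text{(A4)}\quad x_5=N\ \Longrightarrow\ x_4+s<\omega+\tau N.
\]
\begin{enumerate}
\item $y_0=-1$: (A1) contradicts $s+\eps<1$.

\item $y_0=2$: We have $x_2=1$, and (A1) gives $x_1=x_3=1$. Then (A2) and (A3) give $x_4\ge1$ and $x_5=2$. Now (A4) says $s+\eps<2\tau$, which is false.

\item $y_0=-2$: (A1) gives $x_1=1$. Then (A0)--(A3) give in turn $x_2=2$, $x_3=2$, $x_4\ge1$ and $x_5=2$. This contradicts (A4).

\item $y_0=3$: (A1) gives $x_1\le x_3\le2$. Then (A0) gives $x_2=2$, and (A2) gives $x_4\ge2$. Since $3\tau<s+\eps+1$, (A4) forces $x_5\le2$. By (A3), $x_3=1$ and $2\tau<1-2\delta+\eps$. Thus $x_1=1$, and (A0) gives $\tau>2\delta+\eps$. Hence $6\delta<1$, which is false.

\item $y_0=-3$: (A1) gives $x_1\le2$, so (A0) gives $x_2=3$ and $\tau x_1>1/3$. Then (A1)--(A3) give $x_3=3$, $x_4\ge1$, $x_5=3$ and $\tau+\eps<1/2$. Thus $3\tau+\eps<s+\eps+1/2<1+s$, contrary to (A4).

\item $N=4$: We have $\omega+s(N'-j)<\frac72-\frac56j$ for $j=0,1,2$. By (A1), $x_1\le3$. By (A0), either $x_2=N'$ and $\tau x_1>1/2$, or $x_2=N'-1$ and $\tau x_1>4/3$. If $x_1=3$, then $\tau x_2>1/2$, contrary to (A1). So $x_1=2$, $x_2=N'$ and $\tau>1/4$. Now (A1) gives $x_3=N'$ and (A2) gives $x_4\ge2$. Then (A3) gives $N'+1/2<1-\omega+4s$, which is false for both signs.\qedhere
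\end{enumerate}
\end{proof}

\begin{lemma}\label{l:B}
There is no cycle if $0<t\le s\le5/6$.
\end{lemma}

\begin{proof}
Again $N\le4$. Put $x_j=-\sigma y_j\le N'$ for $j=1,2,5$ and $x_j=\sigma y_j\le N$ for $j=3,4$. Choose the occurrence of $y_0$ with $x_1$ minimal. We have
\begin{align*}
&\text{(B0)}\quad N<\omega+tx_1+sx_2,&&\text{(B1)}\quad x_1+tx_2<1-\omega+sx_3,\\
&\text{(B2)}\quad x_2<1-\omega+tx_3+sx_4,&&\text{(B3)}\quad x_3+tx_4<\omega+sx_5.
\end{align*}
By (B0) and \eqref{e:ext}, $x_1,x_2\ge1$ and $x_1+x_2>N'$. If $x_3=N$, then $x_4\le-x_1$ by minimality, and (B2) gives
\[
sN'+1\le x_2+sx_1<1-\omega+sN.
\]
This is false for both signs. Hence $x_3\le N-1$, and (B1) gives $x_1<N'$.

Let $y_0>0$. If $x_1=1$, then $x_2=N'\in\{2,3\}$, and (B0) gives $t>\delta N'+\eps$. With (B1) this yields $\delta N'(N'+1)<N'-1$, that is, $\delta<1/6$. Otherwise $N'=3$, $x_1=2$ and $x_2\in\{2,3\}$. Then (B0) gives $tx_2>3/4$, while (B1) gives $tx_2<2/3$.

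Let $y_0<0$. Then
\[
tx_1>N-(5x_2+1)/6,\qquad x_1-1+tx_2<5(N-1)/6.
\]
These inequalities exclude $(x_1,x_2)=(2,2)$ for $N=3$, and $(2,3),(3,2),(3,3),(3,4)$ for $N=4$. For $N=3$, the pair $(2,3)$ would give $2t>3\delta-\eps$ and $3t+\eps<1-2\delta$, so $6\delta<1$. What remains is $x_2=N$, with $x_1=1$ or $(N,x_1)=(4,2)$. In each of these cases, (B0) and (B1) give $x_3=N-1$. Then (B2) gives
\[
sx_4>(N-1)(1-t)>0.
\]
For $N\in\{3,4\}$, we have $t>1/N$ by (B0) and $tx_4<2/N$ by (B3). Thus $x_4=1$ and $t>7/12$. This contradicts $t<1/2$ if $N=4$, and the bound $3t<5/3$ from (B1) if $N=3$.

For $N=2$, (B1) says $2t+\eps<s$, and (B3) gives $y_5=2$. Since $y_4\le-1$, the bounds on $U_4$, $U_5$ and $U_7$ give in turn $y_6\ge1$, $y_7=-2$ and $y_8\ge1$. Then $U_6\ge1-2t+s>1$, a contradiction.
\end{proof}

\begin{lemma}\label{l:C}
There is no cycle if $s\le5/6$, $t>1$, $b\le2c$ and $b<a+c/2$.
\end{lemma}

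\begin{proof}
Put $\eta=t-1$. By \eqref{e:id} and \eqref{e:basic}, $2c\ge b\ge a\ge c+2$. Hence $c\ge2$ and $s>2\eps$. From $\beta(2s-t)=2c-b+s>0$ we get $t<2s$, so $\kappa>\delta$ and $s>1/2$. We claim that
\begin{equation}\label{e:eta}
2\eta<s+\eps,\qquad2\eta+\eps<1,\qquad2\eta\le s+\delta^2.
\end{equation}
If $a=c+2$, then $2\eta<2\eps<s$ by \eqref{e:basic}. Otherwise \eqref{e:id} shows that $\nu=1/(\beta-1)$ satisfies $\nu<\delta/(1+\delta)<1/3$ and
\[
2\eta-s=\nu(2b-2a-c+1+\delta)\le\nu\delta.
\]
As $\eps<\nu<2\eps$, the claim follows. In particular $\eta\le31/72$, so $N\le6$ by Lemma~\ref{l:bound}. Also $\eta\le7s/12$; for $\delta\ge1/3$, use $\eta<2s-1$.

Let $w_j=-\sigma y_j$. Then $-N\le w_j\le N'$ and
\begin{equation}\label{e:w}
-\omega<w_j+tw_{j+1}+sw_{j+2}<1-\omega.
\end{equation}
Write $(w_0,\dots,w_5)=(-N,A,B,-C,D,-E)$, and choose the occurrence of $y_0$ with $A$ maximal. We have $A\ge1$ by \eqref{e:ext}. For $j=0,\dots,3$, condition \eqref{e:w} reads
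\begin{align*}
k_0&:=N-A-B=\lfloor\eta A-\delta B+\omega\rfloor,& k_1&:=C-A-B=\lfloor\eta B+\delta C+\omega\rfloor,\\
k_2&:=C-B-D=\lfloor-\eta C-\delta D+\omega\rfloor,& k_3&:=C-D+E=\lfloor\eta D+\delta E+\omega\rfloor.
\end{align*}
Note that $D=A+k_1-k_2$, that $D-N=k_1-k_2-k_0-B\le-\chi$, and that $\delta-\omega>-\chi$.

\medskip\noindent\emph{Case 1: $B\ge0$.}
By \eqref{e:w}, $C\ge1$. So $k_1\ge\chi$ and $C\ge A+B$. Then \eqref{e:w} gives $D\ge1$, so $k_2\le\chi-1$ and $D\ge A+1$. If $B=0$, we get the contradiction $D-N\ge\chi+2\delta-2\omega>-\chi$.

Let $B\ge1$. The maximality of $A$ forces $C<N$, that is, $k_1<k_0$. Hence $(\eta-\delta)A>(\eta+2\delta)B$, and
\begin{align*}
D-N&>2\delta A+(2\eta+2\delta-1)B+\delta-1-\omega\\
&>\Big(6\delta+\frac{6\delta^2}{\eta-\delta}+2(\eta-\delta)-1\Big)B+\delta-1-\omega.
\end{align*}
The bracket is at least $(6+4\sqrt3)\delta-1>1$, so again $D-N>-\chi$.

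\medskip
In the other two cases, $B=-G$ with $G\ge1$. The formulas for $k_0$ and $k_2$ give
\begin{equation}\label{e:G}
sG+N-A<\eta A+\omega,\qquad D-N\ge tk_1+\kappa G+\delta D-2\omega.
\end{equation}

\noindent\emph{Case 2: $B<0$ and $\chi=1$.}
Here $A\le N-1\le5$ and $sG+\eps<\eta A$. Thus $A\ge3$ and $G<7A/12$, so $G\le2$ and $A\ge G+2$. By \eqref{e:eta} and \eqref{e:w}, we get in turn $C\ge1$, $k_1\ge0$, $D\ge1$, $k_2\le0$ and $D\ge A$. If $A\ge4$, then \eqref{e:G} gives $D-N>\kappa+4\delta-2>-1$, which is impossible. If $A=3$, then $G=1$ and $C\ge2$, and \eqref{e:G} gives $N=4$ and $3\eta>s$. Hence $2\eta+3\delta>1$, so $k_2\le-1$ and $D\ge4>N'$.

\medskip\noindent\emph{Case 3: $B<0$ and $\chi=0$.}
By \eqref{e:G} and $\kappa>\eps$, we have $A\ge G+1$ and $G<7A/12+1/2$. So $G\le3$, with $A\ge5$ if $G=3$. By \eqref{e:eta} and \eqref{e:w}, we get in turn $C\ge0$, $D\ge1$, $k_2\le-1$, $E\ge1$ and $k_3\ge0$. Thus
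\[
D=C+G-k_2>C+G,\qquad E=G-k_2+k_3>G.
\]
By \eqref{e:G}, $k_1<0$. Since $\eta G<3/2$, we have $k_1\in\{-2,-1\}$.

If $k_1=-2$, then $G=3$, $\eta>1/3$ and $C=A-5\in\{0,1\}$. Also $N=A$ by \eqref{e:G} and $N\le6$. The lower bounds on $D$ and $E$ give $-k_2\ge C+1$ and $k_3\ge2$. Hence $E\ge C+6>N$, which is impossible.

So $k_1=-1$. Then $A=C+G+1\le D$, $\eta G>\delta C$ and $k_3\ge k_0$. From
\begin{equation}\label{e:E}
0\ge E-N=(D-A)+(G-C)+(k_3-k_0)
\end{equation}
we get $C\ge G$. Suppose that $C\ge2$. If $G=1$, then $\eta>2\delta$ and $D\ge4$. If $G\ge2$, then $\eta>\delta$ and $D\ge5$. Either way $\eta C+\delta D-\eps>1$, so $D\ge A+1$ and $C\ge G+1$. As $D\le6$, this forces $G=1$. Then $C=2$ because $\delta C<\eta<1/2$. So $A=4$, and \eqref{e:E} gives $D=5$, $E=N\ge5$ and $k_3=k_0$. But $\eta+4\delta>1$ implies $k_3>k_0$.

Hence $C=G=1$, $A=D=3$ and $E=N$. From $N-2=\lfloor3\eta+\delta+\eps\rfloor\le1$ we get $N=3$ and $3t>3+s-\eps$. Thus $w_4=3$ and $w_5=-3$, and $w_6\ge1$ by \eqref{e:ext}. We apply \eqref{e:w} to each possible value of~$w_6$.
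\begin{itemize}
\item If $w_6=3$, then $3\kappa<1-\eps$. But $3\kappa>2\kappa+\delta>1-\eps$ by \eqref{e:eta}.
\item If $w_6=2$, then $w_7\ge1$, which forces $w_8=-3$ and $w_7=1$. The cases $j=4$ and $j=7$ give $2-3t+2s<-\eps<1-3t+3s$, so $s>1$.
\item If $w_6=1$, then $w_7\ge2$, and $j=6$ gives $2t<3s-\eps$. With $3t>3+s-\eps$, this yields $s>6/7$.
\end{itemize}
All three are impossible.
\end{proof}

It remains to treat $t>1$ and $b\ge2c$. Here we have no uniform bound on cycles, and we sum over a period instead. By \eqref{e:tr}, $\kappa<\delta+\eps$. Put
\[
e_n=z_{n-1}+2z_n+z_{n+1},\quad\mu_n=z_{n+1}-z_n,\quad P=\frac{2\delta+\kappa}4,\quad Q=\frac{2\delta-\kappa}4,\quad\theta=1-P.
\]
Then $Q>0$, $\theta=(1+s+t)/4>1/2$, and
\[
e_n=4z_n+\mu_n-\mu_{n-1},\qquad u_n=\theta e_n+P\mu_n+Q\mu_{n-1}.
\]
Over an even period of a cycle, telescoping gives
\begin{equation}\label{e:sums}
\sum\mu_n=0,\qquad\sum e_n(\mu_{n-1}+\mu_n)=0,\qquad\sum(-1)^ne_n=0.
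\end{equation}
By the last identity, $e_n$ cannot alternate between values $\le0$ and values $\ge1$. If $\mu_n=0$, then $z_n\ne0$ and
\begin{equation}\label{e:flat}
u_n=4\theta z_n-s\mu_{n-1}=se_n+4Qz_n,\qquad u_{n+1}=e_{n+1}-4Pz_n.
\end{equation}
In that case $e_n$ and $z_n$ are not both positive, because $s+4Q=1+\delta-\kappa>1-\eps$.

\begin{lemma}\label{l:high}
There is no cycle if $t>1$, $b\ge2c$ and $a\ge c+4$.
\end{lemma}

\begin{proof}
By \eqref{e:id}, $\delta>2\eps$. Hence $P>\eps$ and $4Q>\eps$. For each $n$ in a period, let $S_n^+$ be the oriented segment from $-\mu_{n-1}$ to $\mu_n$, with weight $e_n-\frac12$. Let $S_n^-$ be its reflection in~$0$, with the opposite weight. The segment $S_n^\pm$ ends where $S_{n+1}^\mp$ begins. Each point of $\frac12+\Z$ is therefore crossed equally often in both directions. By \eqref{e:sums}, the sum of weight times signed length over all segments is zero.

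Consider an increasing segment from $x_0$ to $x_1$ with weight $f$, and a decreasing one from $x_0'$ to $x_1'$ with weight $f'$. Suppose that they cross the same point of $\frac12+\Z$. We claim that $f\le f'$.

Put $v=\theta f+Px_1-Qx_0$, and define $v'$ in the same way. For $S_n^\pm$, this quantity equals $\pm(u_n-\theta/2)$. The integers $A=x_0'-x_0$ and $B=x_1-x_1'$ are positive. If $f>f'$, then
\[
v-v'=\theta(f-f')+PB+QA\ge\theta+\delta=1+Q.
\]
If the segments have the same superscript, then $v-v'<1$. If their superscripts are $-$ and $+$, in this order, then $v-v'<\theta+2\eps$. Both are impossible. So they are $S_n^+$ and $S_k^-$, and $v-v'<1+P-2\eps$. This forces $f-f'=B=1$. Then
\[
2=e_n+e_k=4(z_n+z_k)+B-A,
\]
so $A\ge3$. Now $v-v'\ge1+3Q=1+P+\delta-\kappa>1+P-\eps$, a contradiction. This proves the claim.

Each point $\xi\in\frac12+\Z$ thus contributes at most $0$ to the vanishing sum. Hence all segments crossing $\xi$ have the same weight. For $\xi>0$ this weight is negative. Indeed, an increasing $S_n^+$ through $\xi$ has $u_n\ge\theta e_n+P$, so $e_n\le0$. An increasing $S_n^-$ through $\xi$ has $u_n\le\theta e_n-P$, so $e_n\ge1$. By symmetry, the weight is positive for $\xi<0$. Consequently, if $S_n^+$ has nonzero length, then
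\begin{equation}\label{e:alt}
\big(\mu_{n-1}\le0\le\mu_n\text{ and }e_n\le0\big)\quad\text{or}\quad\big(\mu_n\le0\le\mu_{n-1}\text{ and }e_n\ge1\big).
\end{equation}
This also holds when $\mu_n=-\mu_{n-1}$. In that case $e_n=4z_n+2\mu_n$ is even and $u_n=\theta e_n+\kappa\mu_n/2$. If $\mu_n>0$, then $e_n\ge2$ is impossible. If $\mu_n<0$, then $e_n\le-2$ is impossible, and $e_n=0$ would give $u_n\le-\kappa$.

Suppose that $\mu_n=0$. By \eqref{e:flat}, $\mu_{n-1}$ has the sign of~$z_n$. If $z_n>0$, then \eqref{e:alt} gives $e_n\ge1$, which was excluded above. If $z_n<0$, then $e_n\le0$ and $u_n\le-4Q<-\eps$. So no $\mu_n$ vanishes. By \eqref{e:alt}, $e_n$ then alternates between values $\le0$ and $\ge1$, a contradiction.
\end{proof}

\begin{lemma}\label{l:edge}
There is no cycle if $t>1$, $b\ge2c$, $a=c+3$ and {\rm(iii)} holds.
\end{lemma}

\begin{proof}
Since $\kappa>0$, we have $b=2c+k$ with $k\in\{0,1\}$. The digits of a cycle are $d_n=ce_n+e_{n+1}+\mu_n+kz_n$, and they lie in $[0,c+1]$. With $m_n=e_n+e_{n+1}-1$, it follows that
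\[
W_n:=(c+1)\frac{m_n(m_n+1)}2-m_nd_n\ge0.
\]
Equality holds only if $m_n=0$ or $(m_n,d_n)\in\{(1,c+1),(-1,0)\}$. Over a period, we have
\begin{gather*}
\sum m_ne_n=\sum m_ne_{n+1}=\tfrac12\sum m_n(m_n+1),\\
\sum m_n\mu_n=0,\qquad\sum m_nz_n=\tfrac14\sum e_n(2e_n-1).
\end{gather*}
Hence $\sum W_n=-\frac k4\sum e_n(2e_n-1)$. If $k=1$, then all $e_n$ vanish. Thus $z_n=(-1)^nz_0$ and $u_n=-\kappa z_n$, contrary to $\kappa>\eps$.

Let $k=0$, so that $c\le9$ and all $W_n$ vanish. Some consecutive $e_n,e_{n+1}$ are both $\le0$ or both $\ge1$. Then $W_n=0$ gives $e_n=e_{n+1}\in\{0,1\}$ and $\mu_n=0$. If $e_n=1$, then \eqref{e:flat} forces $z_n>0$, which was excluded. Thus $e_n=0$ and $u_{n+1}=-4Pz_n$, so $z_n<0$. By \eqref{e:id}, $\kappa>\delta$ and
\[
8P(\beta-1)=8+4\kappa>c-1+\delta+\kappa+2\eps=(1-\eps)(\beta-1).
\]
Hence $z_n=z_{n+1}=-1$.

If $c\le5$, then $\delta>1/(\beta-1)>1/6$ and Lemma~\ref{l:C} applies. For the other values of $c$, the orbit of $(-1,-1)$ is
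\[
\begin{array}{ll}
c=6:&-1,-1,3,-3,2,0,-1,2,-2,2,-1,0,1,-1,1,0,0,\\
c=7:&-1,-1,3,-3,3,-2,1,0,0,\\
c=8,9:&-1,-1,3,-4,4,-3,2,0,-1,2,-2,2,-1,0,1,-1,1,0,0.
\end{array}
\]
None of these is a cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, sufficiency]
Assume (i)--(iii) and \eqref{e:range}. We have $t\ne0$, and $t>-1$ by \eqref{e:basic}. After Lemma~\ref{l:wit}, three cases remain.
\begin{enumerate}
\item $|t|<s$ and $s+2t<-\eps$: By (ii) and Lemma~\ref{l:o1}, $2s+t<1-\eps$. Lemma~\ref{l:low} applies.
\item $|t|<s$ and $s+2t>-\eps$: We have $b<a$ by \eqref{e:id}. If $s>5/6$, then also $c+2b\ge1$ by \eqref{e:tr}, contrary to \eqref{e:range}. So Lemma~\ref{l:A} or Lemma~\ref{l:B} applies.
\item $t>1$: Here $b\ge a\ge c+2$. If $b<2c$, then $b<a+c/2$ by (ii). Hence $s\le5/6$, and Lemma~\ref{l:C} applies. If $b\ge2c$ and $a\ge c+3$, we use Lemmas~\ref{l:high} and~\ref{l:edge}. If $b\ge2c$ and $a=c+2$, then $t<1+\eps$ by \eqref{e:basic}. So \eqref{e:id} gives $b=a$ and $(\beta-1)\kappa=c-1$. Thus $(a,b,c)=(4,4,2)$ and $s\approx0.704$, and Lemma~\ref{l:C} applies again.\qedhere
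\end{enumerate}
\end{proof}

\section{Optimality and semialgebraicity}\label{s:semi}
In this section, $\mathcal D=\mathcal D_2^0\cap\Delta$ is the set of all $(s,t)\in\Delta$ for which \eqref{e:orbit} with $\eps=0$ has no cycle. We keep the notation $\delta=1-s$ and $\tau=-t$. Cycles are uniformly bounded as long as the characteristic roots stay in a compact subset of the open unit disk. Hence $\mathcal D$ is locally a finite Boolean combination of half-planes; see~\cite{SRS1}. The next lemma adapts to negative bases an approximation idea from~\cite{SRS4}.

\begin{lemma}\label{l:transfer}
Let $(s_0,t_0)\in\Delta$ with $s_0>0$, and let $1,s_0,t_0$ be linearly independent over~$\mathbb Q$. Let $a,b,c$ be integers, with $a$ large enough and $(c/a,b/a)$ close enough to $(s_0,t_0)$. Then
\[
x^3-ax^2+bx-c\qquad\text{and}\qquad x^4-ax^3+bx^2-cx+1
\]
are minimal polynomials of Pisot numbers. Each of these numbers has Property ($-$F) if and only if $(s_0,t_0)\in\mathcal D$.
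\end{lemma}

\begin{proof}
One root tends to infinity. The others tend to the roots of $x^2-t_0x+s_0$ and, for the quartic, to~$0$. As the constant terms are nonzero, the first assertion follows.

For the cubic, $(s,t,\eps)\to(s_0,t_0,0)$, and all cycles lie in a fixed finite set. For each nonzero pair $(p,q)$ in this set, $s_0p+t_0q\notin\Z$. So the term following $p,q$ is eventually $\lceil-s_0p-t_0q\rceil$, and the two systems have the same cycles.

For the quartic, \cite[Proposition~5]{KSV} gives the recurrence
\[
z_{n+1}=\lceil-z_{n-2}/\beta-r_1z_{n-1}-r_2z_n-\eps\rceil,\qquad(r_1,r_2)\to(s_0,t_0).
\]
The same argument works once we exclude blocks $p,0,0$ with $p\ne0$ from its cycles. Such a block has $\lceil-s_0p\rceil=0$, so $p>0$. The next term is then $\lceil-p/\beta-\eps\rceil=0$, and the orbit stays at zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, optimality]
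For $t=-1/3$, the period $(3,1,-2,-1,2,2,-1,-2,1)$ has values $u_n$ in
\[
\{\tfrac23-3\delta,\ \tfrac23\pm\delta,\ \tfrac23+2\delta,\ \tfrac13\pm2\delta,\ \tfrac13+\delta,\ 1-\delta\}.
\]
These lie in $(0,1)$ when $0<\delta<1/6$. A neighbourhood of $(1-\delta,-1/3)$ is then disjoint from~$\mathcal D$. Lemma~\ref{l:transfer} gives cubic Pisot numbers without Property~($-$F), with $a$ arbitrarily large and $(c/a,b/a)$ arbitrarily close to this point. They satisfy (i)--(iii), and $c/\beta$ can be made arbitrarily close to $5/6$.
\end{proof}

Infinite families of cycles near $(s,t)=(1,0)$ are known from \cite{SRS1,Sur07,Wei}. We need the following one. For $k\ge2$, concatenate the blocks $(k+1-j,\,j,\,j-k,\,-j)$ for $j=1,\dots,k-1$, and append a~$1$. In the resulting periodic sequence, $z_{n-1}+z_{n+1}$ equals $0$ if $-k<z_n<0$, equals $1$ if $0<z_n<k$, and equals $2$ if $z_n=k$. For $s=1$ and $1/k<\tau<1/(k-1)$, we therefore have $0<u_n<1$. Consequently,
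\begin{equation}\label{e:cut}
\text{$(1,-\tau)$ has a neighbourhood disjoint from $\mathcal D$ if $0<\tau<1$ and $1/\tau\notin\Z$.}
\end{equation}
In contrast, there are no cycles when $(1,0)$ is approached non-tangentially. The piecewise linear function used to prove this is modelled on the Hamiltonian of Reeve-Black and Vivaldi~\cite{RV} for discretized rotations.

\begin{lemma}\label{l:cone}
For each $C>0$ there is $\delta_0>0$ such that $(1-\delta,-\tau)\in\mathcal D$ whenever $0<\delta<\delta_0$ and $0<\tau\le C\delta$.
\end{lemma}

\begin{proof}
For a cycle, put $x_n=\delta z_{n-1}+\tau z_n$ and $g_n=z_{n-1}+z_{n+1}=\lceil x_n\rceil$. By Lemma~\ref{l:bound}, $x_n$ and $g_n$ remain bounded as $\delta\to0$. Moreover,
\begin{equation}\label{e:x}
x_n+x_{n+2}=\delta g_n+\tau g_{n+1}.
\end{equation}

We first show that $|x_n|<1$ for all $n$ if $\delta$ is small. Otherwise there is a sequence of cycles with $\delta\to0$, $\tau/\delta\to\gamma$ and $|x_0|\ge1$. Define piecewise linear functions on $\mathbb R$ by $X(2\delta k)=x_{4k}$ and $Y(2\delta k)=x_{4k+1}$. On $[2\delta k,2\delta(k+1))$, let
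\[
p=(g_{4k}-g_{4k+2})/2,\qquad q=(g_{4k+1}-g_{4k+3})/2.
\]
By \eqref{e:x}, $X$ and $Y$ are uniformly Lipschitz. Along a subsequence, they converge locally uniformly, and $p,q$ converge weak-$*$ in $L^\infty$. Denote the limits by the same letters. Then \eqref{e:x} gives
\[
X'=-p-\gamma q,\qquad Y'=-q+\gamma p\qquad\text{almost everywhere.}
\]
Let $\Phi(x)=\int_0^x(\lceil\xi\rceil-\frac12)\,d\xi$, which is positive for $x\ne0$. Since $x_{n+2}=-x_n+O(\delta)$, we have $p=\Phi'(X)$ a.e.\ where $X\notin\Z$, and $|p|\ge1/2$ a.e.\ where $X\ne0$. On the set where $X\in\Z$, both $X'$ and $(\Phi\circ X)'$ vanish a.e. The same holds for $Y$ and~$q$. Hence
\[
\big(\Phi(X)+\Phi(Y)\big)'=pX'+qY'=-p^2-q^2\quad\text{a.e.},
\]
and this is at most $-1/4$ where $(X,Y)\ne(0,0)$. As $X(0)\ne0$, the function $\Phi(X)+\Phi(Y)$ is unbounded in negative time. This is a contradiction.

For small $\delta$ we thus have $g_n\in\{0,1\}$. Step $n$ replaces $z_{n-1}$ by $z_{n+1}=g_n-z_{n-1}$, and changes its position in the list \eqref{e:list} by at most one. Suppose that it does not lower the position. Then either $g_n=1$ and $z_{n-1}\le0$, so that $z_n,z_{n+1}>0$, or $g_n=0$ and $z_{n-1}\ge0$, so that $z_n<0$ and $z_{n+1}\le0$. In both cases, step $n+1$ lowers the position. The total change over a period is zero, so the steps alternately raise and lower. The position then increases strictly along the even or the odd indices, which is impossible.
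\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:semi}]
Let $\lambda<1$. Theorem~\ref{t:main} leaves only numbers satisfying (i), with $5/6<s\le\lambda$ and $-c/2<b<a+c/2$. They have $\beta>5$, and $-1/2<t<3/2$ by \eqref{e:tr} and \eqref{e:id}. By Lemma~\ref{l:bound}, only finitely many periodic sequences can be cycles for any of them. For each such sequence, \eqref{e:orbit} is a first-order condition on $(a,b,c)$ over~$\mathbb R$, since $\beta$ is the largest real root of the polynomial. The Tarski--Seidenberg theorem~\cite{BCR} shows that Property~($-$F) is semialgebraic.

Suppose now that it is semialgebraic on all cubic Pisot numbers, or on all quartic Pisot units. Restrict to the corresponding family in Lemma~\ref{l:transfer}. In the defining formula, replace each polynomial in $(a,b,c)$ by its leading homogeneous part evaluated at $(1,t,s)$. This defines a semialgebraic set $S\subset\mathbb R^2$. Where no leading part vanishes, these parts determine the signs for large $a$ and $(c/a,b/a)$ near $(s,t)$. By Lemma~\ref{l:transfer}, $S$ and $\mathcal D$ therefore agree almost everywhere in $\Delta\cap\{s>0\}$.

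By cylindrical decomposition~\cite{BCR}, there are analytic functions $0=\varphi_0<\varphi_1<\dots<\varphi_r=1/2$ on some interval $(0,\tau_0)$ such that each band $\varphi_j(\tau)<\delta<\varphi_{j+1}(\tau)$ lies in $S$ or in its complement. The lowest band lies in the complement by \eqref{e:cut}. Some band lies in $S$ by Lemma~\ref{l:cone}. Let $\varphi>0$ be the lower boundary of the lowest band in~$S$.

The graph of $\varphi$ lies in the boundary of $\mathcal D$, hence locally in finitely many lines. Being analytic, $\varphi$ is affine. Thus $\varphi(\tau)\ge\tau/C$ for some $C>0$ and all small~$\tau$. Almost all points with $\tau/(2C)<\delta<\tau/C$ and $\tau$ small then lie outside~$\mathcal D$. This contradicts Lemma~\ref{l:cone}.
\end{proof}

\end{document}
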